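\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cts}{\mathsf{C}}
\newcommand{\Mch}{\mathsf{Mch}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{Total and Deterministic Machines without Inertia}
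\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Necessary and sufficient conditions are given for open systems to remain total and deterministic under arbitrary interconnection. The systems are the sheaf-theoretic machines of Schultz, Spivak and Vasilakopoulou, with continuous Banach-valued signals and Lipschitz response over short times. They are connected through Lipschitz adapters, and no delay is assumed. We show that if all networks built from a library of such machines are deterministic, then they are all locally total, with no hypothesis of compactness or contraction. The libraries whose networks are total and deterministic are then characterized by their gains at small and large amplitudes and the absence of Zeno outputs. There is no largest such library. There are at least $2^{2^{\aleph_0}}$ maximal ones, and those that tolerate changes of clock are classified by pairs of maximal translation-invariant filters. If Lipschitz dependence on inputs is also required, a largest wiring diagram algebra does exist. We determine it; it contains the inertial machines along with ordinary and stochastic differential equations with Lipschitz coefficients.
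\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The goal of this paper is to determine which open systems can be wired together freely. A system that is meant to be run should be \emph{total} and \emph{deterministic}: each state and each input signal should produce at least one evolution, and at most one. Both properties survive serial and parallel composition, and either can be destroyed by feedback. We want conditions on the components that say exactly when this cannot happen, whatever the wiring.

Schultz, Spivak and Vasilakopoulou \cite{SSV} gave this question a general form. They model a system as a \emph{machine}, a span of sheaves on time intervals, and interconnection as the action of an operad of wiring diagrams. They prove that totality and determinism pass to all composites of \emph{inertial} machines, whose present state fixes their output for some time $\epsilon>0$. They point out that this condition is not necessary. It is also restrictive. The integrator $\dot y=u$ is not inertial, so their theorem does not apply to a loop of differential equations unless a delay is inserted.

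We study the question for machines whose signals are continuous paths in Banach spaces, and whose output over a short time, from each state, is a Lipschitz function of the input. Nothing is assumed about the set of states. A \emph{library} is a class of such machines. A \emph{network} over it is any wiring of its members, each preceded by an arbitrary Lipschitz machine called an \emph{adapter}. Adapters account for sums, amplifiers, nonlinearities and controllers with memory. A library is \emph{safe} if all its networks are total and deterministic.

Our first result is that uniqueness implies existence. \emph{If all networks over a library are deterministic, then in each of them every state can evolve for a positive time under every input} (Corollary~\ref{cor:det_implies_total}). Existence theorems for causal equations usually rest on a contraction or on compactness, and we assume neither. Instead we show that any obstruction to existence yields pairs of inputs whose difference is transmitted through a long range of amplitudes. Infinitely many such pairs can be glued into two distinct solutions of some other loop.

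The second result is an exact criterion for safety (Theorem~\ref{thm:criterion}). Let two inputs branch apart at time $0$, and let $g_n$ be the ratio of output distance to input distance when the latter is $2^{-n}$. \emph{A machine is deterministic in every loop if and only if, for every state and every branching,}
\[
\liminf_{N\to\infty}\ \frac{g_1+\cdots+g_N}{N}=0 .
\]
Given this, it is total in every loop if and only if a similar condition holds at large amplitudes and no bounded input on $[0,\tau)$ produces an output without a limit at $\tau$. A library is safe exactly when the finite products of its members pass these tests.

The criterion lets us describe how far the theorem of \cite{SSV} can be extended. There is no largest safe library, since two machines can be safe separately and unsafe together. \emph{Each pair $(\fF,\fG)$ of maximal translation-invariant filters on $\NN$ defines a maximal safe library. These are all distinct, and every library that stays safe when its components run on different clocks lies in one of them} (Theorem~\ref{thm:classification}). The filter $\fF$ selects the small amplitudes at which signals must be attenuated, and $\fG$ the large ones. We also identify the machines that can be added to every safe library (Theorem~\ref{thm:core}).

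The choice of filters disappears if composites are required to be Lipschitz again, uniformly in the state. \emph{There is then a largest algebra. It consists of the machines whose gain exceeds any given $\eta>0$ at only boundedly many dyadic amplitudes} (Theorem~\ref{thm:largest}). It contains the inertial machines and the usual kinds of differential equations.

\subsection*{Related work and future goals}

Later work with machines, such as \cite{ZSCF}, continues to rely on inertia. Conditions of the same kind are used in the fixed point theory of strictly causal functions \cite{ML}. Closure under adapters is an ideal property, in the spirit of the trace ideals of \cite{ABP}.

In control theory our question is known as well-posedness. The standard sufficient condition, that the instantaneous gain around a loop be less than one, goes back to Zames \cite{Zam} and Willems \cite[Ch.~4]{Wil}. Networks are treated in \cite{Vid}. In the theory of abstract Volterra equations it appears as local contractivity \cite{Zhu,BZ}, and existence theorems based on compactness can be found in \cite{Cor}. We show that vanishing instantaneous gain is necessary for continuously differentiable machines (Corollary~\ref{cor:smooth}), but not in general.

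The closest exact result that we know is linear. Ringrose \cite{Rin} described the radical of a nest algebra, that is, the causal linear operators on Hilbert space that are well posed in every causal linear loop. Our ladders are a nonlinear version of the gliding hump constructions of that theory, and Theorem~\ref{thm:largest} is a nonlinear counterpart of his theorem. The existence step in Theorem~\ref{thm:largest} is the method of continuity, used for feedback in \cite{CKFS}. That method needs an a priori estimate, which is not available for our first two results. Theorems deriving existence from uniqueness are familiar for boundary value problems \cite{LO}, where the proofs are finite-dimensional. The facts about filters in Section~\ref{sec:filters} belong to the theory of $\beta\NN$ \cite{HS}; we include the short proofs.

Some questions remain outside our scope. Our necessary conditions concern continuous signals and Lipschitz machines; other sheaves enter only through inertial ports (Proposition~\ref{prop:hybrid}). Libraries whose safety depends on a shared clock are covered by the criterion, but we do not list the maximal ones. Stochastic systems are treated in mean square, and uniqueness in law is not considered.

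\subsection*{Plan of the paper}

In Chapter~\ref{ch:machines} we recall machines and reduce networks to fixed point equations. Chapter~\ref{ch:determinism} introduces gains and characterizes determinism. In Chapter~\ref{ch:totality} we derive local totality from determinism and prove the criterion for safety. Chapter~\ref{ch:algebras} describes the maximal libraries and the largest algebra, and applies the results to systems of mixed type.

\section{Machines and their responses}\label{ch:machines}

We first fix the terminology taken from \cite{SSV}. We then attach an operator to each state of a machine, and express the behavior of networks in terms of these operators.

\subsection{Background on machines}

An \emph{interval sheaf} $A$ has a set $A(\ell)$ of sections for each length $\ell\geq0$. Sections restrict to subintervals, and two sections with matching endpoints glue uniquely. Sections of length $0$ are \emph{germs}. A \emph{machine} is a span of interval sheaves
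\[
A\xleftarrow{\ p^{\mathrm i}\ }S\xrightarrow{\ p^{\mathrm o}\ }B,
\]
and we call the germs of $S$ its \emph{states}. The sheaves $A$ and $B$ are products of the types of the input and output ports.

A \emph{wiring diagram} places finitely many boxes inside an outer box. It feeds each inner input port from an inner output port or an outer input port, and each outer output port from an inner output port. A section of the composite machine consists of a section of each component and a section of the outer input, agreeing along all wires. In this way machines form an algebra $\Mch$ for the operad of wiring diagrams \cite[Prop.~4.1.3]{SSV}.

\begin{definition}
Let $s$ be a state and $a\in A(\ell)$ an input with left germ $p^{\mathrm i}(s)$. An \emph{evolution} of $s$ over $a$ is a section of $S$ that has left germ $s$ and maps to $a$. The machine is \emph{total} if an evolution always exists, \emph{deterministic} if there is always at most one, and \emph{well posed} if both hold. It is \emph{locally total} if, whenever $\ell>0$, there is an evolution over some initial segment of $a$ of positive length.
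\end{definition}

Totality and determinism need only be checked for lengths below a fixed $\delta>0$ \cite[Prop.~4.2.1]{SSV}. In \cite{SSV} these words, applied to machines, include inertia; here they do not. We use one consequence of $\epsilon$-inertia: the output of an evolution of length at most $\epsilon$ depends only on its initial state.

\subsection{Lipschitz machines}

All Banach spaces are real, and products carry the maximum norm. A \emph{path} in $V$ is a continuous function $x$ on an interval $[0,t]$ or $[0,\tau)$ with $x(0)=0$. The paths on $[0,T]$ form a Banach space $X_T(V)$. We write
\[
|x|_t=\sup_{r\leq t}\|x(r)\|,\qquad x^s(t)=x(\min(s,t)).
\]
The stopped path $x^s$ is defined for all $t\geq 0$.

\begin{definition}
An \emph{operator} with \emph{horizon} $T>0$ and \emph{constant} $L$ is a map $F\colon X_T(V)\to X_T(W)$ such that $|Fx-Fy|_t\leq L|x-y|_t$ for all $x,y$ and all $t\leq T$.
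\end{definition}

In estimates, $L\geq1$ denotes a constant for the operator under discussion. An operator is causal, so it restricts to shorter horizons and acts on paths defined on $[0,\tau)$ for $\tau\leq T$. For $0\leq s<T$ and a path $x$ on $[0,s]$, the \emph{restart} of $F$ after $x$ is the operator
\[
F_x(u)(t)=F(x*u)(s+t)-(Fx)(s)
\]
with horizon $T-s$. Here $x*u$ extends $x$ by $(x*u)(s+t)=x(s)+u(t)$. Restarts commute with products, and $(GF)_x=G_{Fx}F_x$. A \emph{retiming} of $F$ is an operator $x\circ\alpha\mapsto(Fx)\circ\alpha$, where $\alpha\colon[0,T']\to[0,T]$ is an increasing homeomorphism.

Let $\Cts(V)$ be the sheaf of continuous functions $[0,\ell]\to V$, so that $\Cts(V)\times\Cts(W)=\Cts(V\times W)$. Consider a well-posed machine $\Cts(V)\leftarrow S\to\Cts(W)$ and a state $s$. For a path $x$, the evolution of $s$ over $p^{\mathrm i}(s)+x$ has output $p^{\mathrm o}(s)+F_sx$ for a unique path $F_sx$.

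\begin{definition}
A \emph{Lipschitz machine} is a well-posed machine $\Cts(V)\leftarrow S\to\Cts(W)$, with a number $\epsilon>0$ such that each $F_s$ is an operator on the horizon $\epsilon$. The operators $F_s$, on horizons at most $\epsilon$, are its \emph{responses}. The machine is \emph{$\epsilon$-uniform} if one constant serves for all of them.
\end{definition}

A restart of a response is the response of the state that has been reached.

\begin{example}\label{ex:systems}
The following machines are $\epsilon$-uniform. Moreover, their responses on the horizon $t$ have a common constant $\omega(t)$ that tends to $0$ with $t$.
\begin{enumerate}
\item A well-posed $\epsilon$-inertial machine with continuous signals. Here $\omega=0$.
\item A differential equation $\dot\xi=f(\xi,u)$ with output $r(\xi)$, where $f$ and $r$ are Lipschitz maps between Banach spaces. The sections are the pairs $(u,\xi)$ that solve the equation, and Gronwall's inequality gives $\omega(t)=O(t)$. The same holds for mild solutions of $\dot\xi=\Lambda\xi+f(\xi,u)$, where $\Lambda$ generates a strongly continuous semigroup.
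\item An It\^o equation $d\xi=f(\xi,\bar u)\,dt+\sigma(\xi,\bar u)\,dB$ on a Brownian filtration $(\mathcal F_t)$, with Lipschitz coefficients and output. Signals take values in $L^2(\Omega;\RR^m)$, states record the current time, and $\bar u(t)=\mathbb E[u(t)\mid\mathcal F_t]$. The It\^o isometry and Gronwall's inequality give $\omega(t)=O(\sqrt t)$.
\end{enumerate}
\end{example}

\begin{example}
Every operator $G\colon X_T(V)\to X_T(W)$ is a response. Extend $G$ to all horizons by holding its output constant after time $T$, and fix $v\in V$ and $w\in W$. The \emph{history machine} of $G$ has as sections of length $\ell$ the pairs $(t,x)$, where $t\geq0$ and $x$ is a path on $[0,t+\ell]$. The restriction to $[p,p+\ell']$ is $(t+p,x|_{[0,t+p+\ell']})$. The input and output are $v+x$ and $w+Gx$, read on $[t,t+\ell]$. This is a $T$-uniform machine. Its responses are the restarts of the extended $G$, and its initial state has input $v$, output $w$ and response $G$.
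\end{example}

\subsection{Libraries and networks}

\begin{definition}
A \emph{library} $\K$ is a class of Lipschitz machines. A \emph{network} over $\K$ is obtained from members $P_1,\dots,P_n$, with repetitions allowed, by composing each $P_j$ in series with a Lipschitz machine on its input side, its \emph{adapter}, and then applying a wiring diagram with port types of the form $\Cts(V)$. The library is \emph{safe} if all its networks are well posed.
\end{definition}

Since wiring diagrams compose, the networks over $\K$ form a subalgebra of $\Mch$ on these port types. The well-posed inertial machines are closed under adapters, so they form a safe library by \cite[Prop.~4.3.2]{SSV}. Some restriction on adapters is needed if differential equations are to be admitted: with the adapter $y\mapsto\sqrt{|y|}$, the integrator already loses determinism.

Let $F\colon X_T(V)\to X_T(W)$ and $G\colon X_T(W)\to X_T(V)$ be operators. A \emph{solution} of the loop $(F,G)$ is a path with $x=GFx$ on its domain. We call $F$ \emph{deterministic} (resp.\ \emph{safe}) if for every $G$ and every $t\leq T$ there is at most one (resp.\ exactly one) solution on $[0,t]$. A \emph{joint response} of a library is a finite product of responses of its members, on a common horizon.

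\begin{lemma}\label{lem:reduction}
All networks with components $P_1,\dots,P_n$ are deterministic (resp.\ well posed) if and only if every product $F=F_1\times\cdots\times F_n$ of their responses is deterministic (resp.\ safe). If every such loop $(F,G)$ has a solution on an interval of positive length, the networks are locally total.
\end{lemma}

\begin{proof}
Fix a state of a network and an outer input $a$ whose length is at most the $\epsilon$ of each component and adapter. Let $F_j$ and $G_j$ be the responses of $P_j$ and its adapter, and let $\phi_j$ be the selection of coordinates by which the wiring feeds that adapter. Put
\[
G(z)=\big(G_j\phi_j(z,a-a(0))\big)_j .
\]
All components and adapters are well posed. So an evolution of the network is determined by the increments $x=(x_j)$ of the inputs of the $P_j$, and $x$ comes from an evolution exactly when $x=GFx$.

Conversely, suppose that states $s_j$ of $P_j$ and an operator $G$ are given. As the adapter of $P_j$ take the history machine of the $j$th component of $G$, with initial input $(p^{\mathrm o}(s_i))_i$ and initial output $p^{\mathrm i}(s_j)$. Feed all outputs to each adapter. The evolutions of the resulting state are the solutions of $(F,G)$.
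\end{proof}

\section{Determinism}\label{ch:determinism}

Two solutions of a loop can separate only if their difference passes through the machine at every small amplitude. The main point of this chapter is that a positive proportion of amplitudes is already enough to produce such a pair.

\subsection{Branchings and gains}

Let $F$ be an operator with horizon $T$. For a pair of paths $(x,y)$ we always write
\[
d(t)=|x-y|_t,\qquad e(t)=|Fx-Fy|_t .
\]
These functions are continuous and nondecreasing, and $e\leq Ld$.

\begin{definition}
For $n\in\ZZ$, let $t_n$ be the last time in $[0,T]$ with $d(t_n)\leq2^{-n}$. The \emph{gains} and \emph{mean gains} of the pair are
\[
g_n=2^ne(t_n),\qquad m_k=2^{-k}\sum_{n=1}^{2^k}g_n\quad(k\geq1).
\]
The pair is a \emph{branching} if $d(t)>0$ for all $t>0$. A branching is \emph{self-sustaining} if $d\leq Ce$ for some $C$.
\end{definition}

We have $0\leq g_n\leq L$, and $d(t_n)=2^{-n}$ whenever $2^{-n}\leq d(T)$. For a branching, $t_n$ eventually decreases strictly to $0$. By monotonicity, a branching is self-sustaining as soon as $d\leq Ce$ holds near $0$. In particular, the existence of one does not depend on the horizon.

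\begin{lemma}\label{lem:selfsustaining}
If $(x,y)$ is a self-sustaining branching of $F$, there is an affine operator $G$ such that $x$ and $y$ both solve $(F,G)$. If no restart of $F$ has a self-sustaining branching, then $F$ is deterministic.
\end{lemma}

\begin{proof}
Suppose $d\leq Ce$, and let $\tau_n$ be the first time at which $e=2^{-n}e(T)$. Choose $\psi_n\in W^*$ of norm $1/e(\tau_n)$ with $\psi_n\big((Fy-Fx)(\tau_n)\big)=1$. Choose a continuous partition of unity $(\chi_n)_{n\geq2}$ on $(0,T]$, with $\chi_2$ supported in $[\tau_2,T]$ and $\chi_n$ in $[\tau_n,\tau_{n-2}]$ for $n\geq3$. Put $(Gz)(0)=0$ and
\[
(Gz)(t)=x(t)+\big(y(t)-x(t)\big)\sum_n\chi_n(t)\,\psi_n\big((z-Fx)(\tau_n)\big).
\]
On the support of $\chi_n$ we have $\|y-x\|\leq4Ce(\tau_n)$. So the second term has norm at most $4C|z-Fx|_t$, and $G$ is an affine operator with constant $4C$. It satisfies $GFx=x$ and $GFy=y$.

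Two solutions of a loop $(F,G)$ satisfy $d\leq Ce$, where $C$ is a constant for $G$. If they differ, restart at the last time up to which they agree. Their increments form a self-sustaining branching.
\end{proof}

\subsection{Ladders}

We will build self-sustaining branchings from separate perturbations, one for each amplitude.

\begin{definition}
Let $I=\{0,\dots,N\}$ or $I=\{0,1,2,\dots\}$, and let $0<\eta\leq1$. A \emph{ladder} of gain $\eta$ for $F$ consists of a path $x$, times $s_0>s_1>\cdots$, radii $r_i=r_0M^{-i}$ with $r_0>0$ and $M\geq4L/\eta$, and paths $v_i$ such that for all $i\in I$
\[
v_i=0\text{ on }[0,s_{i+1}],\qquad |v_i|_T\leq r_i,\qquad |F(x+v_i)-Fx|_{s_i}\geq\eta r_i .
\]
\end{definition}

\begin{lemma}\label{lem:ladder}
Given a ladder, put $y=x+\sum_{i\in I}v_i$. The pair $(x,y)$ satisfies
\[
d(T)\leq2r_0,\qquad e(s_i)\geq\eta r_i/2,\qquad d\leq2\inf_{i\in I}r_i+(4M/\eta)\,e .
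\]
If $I$ is infinite and $s_i\to0$, it is a self-sustaining branching.
\end{lemma}

\begin{proof}
Only the $v_j$ with $j\geq i$ are nonzero on $[0,s_i]$. Hence $d(s_i)\leq2r_i$ and $e(s_i)\geq\eta r_i-2Lr_{i+1}\geq\eta r_i/2$. If $s_{i+1}\leq t\leq s_i$ and $i+1\in I$, then $d(t)\leq2Mr_{i+1}\leq(4M/\eta)e(t)$. For $t\geq s_0$ we have $d(t)\leq2r_0\leq(4/\eta)e(t)$. Every other $t$ is at most $s_i$ for all $i\in I$, so $d(t)\leq2\inf r_i$.
\end{proof}

For a linear operator, a perturbation that is transmitted at one amplitude is transmitted at every amplitude. The next lemma is a substitute for this fact. It lowers many amplitudes at once, at the cost of moving the base path.

\begin{lemma}\label{lem:cube}
Let $(x,y)$ be a pair and $0<\eta\leq1$. Let $s_0>s_1>\cdots$ be times, indexed by $I$, such that each $a_i=d(s_i)$ is a power of two and
\[
e(s_i)\geq\eta a_i,\qquad a_{i+1}\leq\eta a_i/(16L).
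\]
Let $r_i=r_0M^{-i}\leq a_i$ be powers of two, with $M\geq16L/\eta$. Then $F$ has a ladder of gain $\eta/4$ with times $s_i$ and radii $2r_i$.
\end{lemma}

\begin{proof}
If $I$ is finite, put $s_{N+1}=a_{N+1}=0$. Let $u_i=(y-x)^{s_i}-(y-x)^{s_{i+1}}$. It vanishes on $[0,s_{i+1}]$, and
\[
|u_i|_T\leq2a_i,\qquad \sum_{j>i}|u_j|_T\leq4a_{i+1},\qquad\sum_{j\geq i}u_j=(y-x)^{s_i}.
\]
For $\theta\in[0,1]^I$ put $x_\theta=x+\sum\theta_iu_i$. This is continuous in $\theta$ for the product topology, and its restriction to $[0,s_i]$ depends only on the $\theta_j$ with $j\geq i$.

Fix $i$ and the $\theta_j$ with $j>i$. On $[0,s_i]$, the path $x_\theta$ is within $4a_{i+1}$ of $x$ when $\theta_i=0$, and within $4a_{i+1}$ of $y$ when $\theta_i=1$. The two outputs are therefore at distance at least $\eta a_i-8La_{i+1}\geq\eta a_i/2$. Divide $[0,1]$ into steps of length $h_i=r_i/a_i$. By the triangle inequality, some $\theta_i\in[0,1-h_i]$ satisfies
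\begin{equation}\label{eq:step}
|F(x_\theta+h_iu_i)-Fx_\theta|_{s_i}\geq\eta r_i/2 .
\end{equation}
Choosing coordinates in decreasing order of index, we can satisfy any finite set of the conditions \eqref{eq:step}. They are closed conditions on the compact space $\prod[0,1-h_i]$, so some $\theta$ satisfies all of them. The ladder has base $x_\theta$ and perturbations $v_i=h_iu_i$.
\end{proof}

\subsection{The mean gain criterion}

\begin{theorem}\label{thm:density}
An operator has a self-sustaining branching if and only if it has a branching with $\liminf m_k>0$. Consequently, all networks over a library are deterministic if and only if $\liminf m_k=0$ for every branching of every joint response. It is enough to test networks whose adapters have affine responses.
\end{theorem}

\begin{proof}
If $d\leq Ce$, then $g_n\geq1/C$ for all large $n$. Conversely, suppose $\liminf m_k>0$. For $2^k\leq N<2^{k+1}$, the average of $g_1,\dots,g_N$ is at least $m_k/2$. So these averages eventually exceed $2\eta$, for some $\eta\in(0,1]$. Since $g_n\leq L$, the set
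\[
\{n\geq1: g_n\geq\eta,\ 2^{-n}<d(T)\}
\]
has lower density at least $\eta/L$. Choose an integer $q$ with $2^q\geq16L/\eta$, and let $n_0<n_1<\cdots$ consist of every $q$th element of this set. Then $n_{i+1}\geq n_i+q$, and there is an integer $K\geq q$ with $n_i\leq K(i+1)$ for all $i$. Lemma~\ref{lem:cube} applies with $s_i=t_{n_i}$ and $r_i=2^{-K(i+1)}$, and Lemma~\ref{lem:ladder} gives a self-sustaining branching.

Joint responses are closed under restart, so the remaining statements follow from Lemma~\ref{lem:selfsustaining} and the proof of Lemma~\ref{lem:reduction}.
\end{proof}

The condition $\liminf m_k=0$ is equivalent to the one displayed in the introduction. It concerns one pair of inputs at a time, but it implies a bound for all inputs of certain amplitudes.

\begin{lemma}\label{lem:quiet}
Suppose $F$ has no self-sustaining branching. For all $\eta\in(0,1]$ and $a_0>0$ there are $a\in(0,a_0]$ and $t>0$ such that $|x|_t\leq a$ implies $|Fx|_t\leq\eta a$. The same then holds for every smaller $t$.
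\end{lemma}

\begin{proof}
The last statement follows by stopping $x$. Suppose the first fails, and put $a_i=a_0(16L/\eta)^{-i}$. Choose $s_0>0$ with $|F0|_{s_0}\leq\eta a_0/4$. Given $s_i$, choose $x_i$ with $|x_i|_{s_i}\leq a_i$ and $|Fx_i|_{s_i}>\eta a_i$. Then choose $s_{i+1}\in(0,s_i/2)$ with
\[
L|x_i|_{s_{i+1}}\leq\eta a_i/4,\qquad |F0|_{s_{i+1}}\leq\eta a_{i+1}/4 .
\]
The paths $v_i=x_i^{s_i}-x_i^{s_{i+1}}$ satisfy $|v_i|_T\leq2a_i$ and $|Fv_i-F0|_{s_i}\geq\eta a_i/2$. They form an infinite ladder of gain $\eta/4$ with base $0$, contrary to Lemma~\ref{lem:ladder}.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $F$ be continuously Fr\'echet differentiable near $0$. Then $F$ has no self-sustaining branching if and only if its instantaneous gain vanishes, in the following sense: for every $\eta>0$ there are $\rho,t>0$ such that $e\leq\eta d$ on $[0,t]$ whenever $|x|_t,|y|_t\leq\rho$.
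\end{corollary}

\begin{proof}
The condition is clearly sufficient. Conversely, let $A=DF(0)$ and $0<\eta\leq1$. The mean value inequality, applied to stopped paths, gives $\rho>0$ such that $|Fx-Fy-A(x-y)|_s\leq\eta|x-y|_s$ whenever $|x|_s,|y|_s\leq\rho$. Take $a\leq\rho$ and $t$ from Lemma~\ref{lem:quiet}, with $t$ so small that $|F0|_t\leq\eta a$. For $s\leq t$ and $|x|_s\leq a$ we get $|Ax|_s\leq3\eta a$. By linearity, $|Ax|_s\leq3\eta|x|_s$ for all $x$. Hence $e\leq4\eta d$ on $[0,t]$ for the pairs in question.
\end{proof}

\section{Totality}\label{ch:totality}

We now show that the absence of self-sustaining branchings forces solutions to exist. There are two obstacles. The construction of an approximate solution may stall at a Zeno time, and approximate solutions may fail to converge. We turn each of them into a self-sustaining branching. In the first two sections, $H\colon X_T(V)\to X_T(V)$ is an operator with constant $L$, and $d,e$ refer to $H$.

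\subsection{Gluing and chattering}

\begin{lemma}\label{lem:gluing}
Let $t_k$ decrease strictly to $0$, let $b_k>0$ satisfy $b_{k+1}/b_k\to0$, and let $C\geq1$. Suppose that $(x_k,y_k)$ are pairs of paths on $[0,t_k]$, with distances $d_k,e_k$, such that
\begin{enumerate}
\item $d_k\leq C(b_{k+1}+e_k)$ on $[0,t_k]$;
\item $e_k(t_k)\geq b_k$;
\item $|x_{k+1}-x_k|_{t_{k+1}}\leq Cb_{k+1}$ and $|y_{k+1}-y_k|_{t_{k+1}}\leq Cb_{k+1}$.
\end{enumerate}
Then $H$ has a self-sustaining branching.
\end{lemma}

\begin{proof}
Discarding initial terms, assume $b_{k+1}\leq b_k/(8CL)$ for all $k\geq1$. Put
\[
x=x_1^{t_1}+\sum_{k\geq1}(x_{k+1}-x_k)^{t_{k+1}},
\]
and define $y$ likewise. On $[0,t_k]$ the first terms telescope, so $|x-x_k|_{t_k}\leq2Cb_{k+1}$, and the same holds for $y$. On that interval we therefore have $|d-d_k|\leq4Cb_{k+1}$ and $|e-e_k|\leq4CLb_{k+1}$. It follows that $e(t_k)\geq b_k/2$, so $(x,y)$ is a branching. It also follows that $d\leq C'(b_{k+1}+e)$ on $[0,t_k]$, with $C'$ independent of $k$. On $[t_{k+1},t_k]$ we have $b_{k+1}\leq2e$, and so $d\leq3C'e$.
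\end{proof}

For a bounded path $z$ on $[0,\tau)$, put $\osc z=\lim_{s\uparrow\tau}\diam z([s,\tau))$. This is a seminorm, bounded by $2\sup\|z\|$. It vanishes exactly when $z$ has a limit at $\tau$, and then $\osc Hz=0$ as well.

\begin{definition}
A bounded path $z$ on $[0,\tau)$ \emph{chatters} if $0<\osc z\leq9\osc Hz$.
\end{definition}

A chattering path is transmitted infinitely often at a single amplitude. By damping it gradually, we obtain transmission through an arbitrarily long range of smaller amplitudes.

\begin{lemma}\label{lem:chatter_ladder}
There is $C_0\geq1$, depending only on $L$, with the following property. Let $z$ be a bounded path on $[0,\tau)$ with $\beta=\osc z>0$ and $\osc Hz\geq\beta/10$. Let $s<\tau$ satisfy $\diam z([s,\tau))\leq2\beta$. For every $\delta>0$ there are $t\in(s,\tau)$ and paths $x,y$ on $[0,t]$, both equal to $z$ on $[0,s]$, such that
\[
|x-z^s|_t,\ |y-z^s|_t\leq3\beta,\qquad e(t)\geq\beta/C_0,\qquad d\leq\delta+C_0e .
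\]
\end{lemma}

\begin{proof}
Let $B$ be the closed ball of radius $2\beta$ about $z(s)$. Consider triples $(\sigma,x,\lambda)$, where $s\leq\sigma<\tau$, the path $x$ on $[0,\sigma]$ extends $z|_{[0,s]}$, and $0\leq\lambda\leq1$. Put
\[
x[\lambda]=x^\sigma+\lambda(z-z^\sigma),\qquad \Psi(\lambda)=\osc H(x[\lambda])-\lambda\beta/20 .
\]
Call the triple \emph{admissible} if $x[\lambda]$ maps $[s,\tau)$ into $B$ and $\Psi(\lambda)\geq\beta/20$. The triple $(s,z|_{[0,s]},1)$ is admissible.

Suppose given an admissible triple and a number $0<r\leq\beta/(40L)$. Since $\|x[\lambda]-x[\lambda']\|\leq2\beta|\lambda-\lambda'|$ everywhere, $\Psi$ is continuous. By convexity, the condition involving $B$ persists when $\lambda$ decreases. So we may replace $\lambda$ by the least value for which the triple is admissible. As $x[0]$ is eventually constant, $\osc H(x[\lambda])\leq4L\beta\lambda$, and hence $\lambda\geq1/(80L)$.

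Put $h=r/(2\beta)\leq\lambda$. Minimality gives $\Psi(\lambda-h)<\Psi(\lambda)$, and therefore
\[
\osc\big(H(x[\lambda])-H(x[\lambda-h])\big)>h\beta/20=r/40 .
\]
So these two outputs differ by at least $r/80$ at some time $\sigma'\in(\sigma,\tau)$. Let $x'$ be the restriction of $x[\lambda]$ to $[0,\sigma']$, and let $v=-h(z^{\sigma'}-z^\sigma)$. Then
\[
v=0\text{ on }[0,\sigma],\qquad|v|_T\leq r,\qquad|H(x'+v)-Hx'|_{\sigma'}\geq r/80 .
\]
The triple $(\sigma',x',\lambda)$ is again admissible, because $x'[\lambda]=x[\lambda]$.

Let $r_i=(320L)^{-i}\beta/(40L)$, and choose $N$ with $2r_N\leq\delta$. Perform the step above with $r=r_N,r_{N-1},\dots,r_0$ in turn. Let $t$ be the final time and $x$ the final path. We obtain a ladder of gain $1/80$ with base $x$ on the horizon $t$. Since $2r_0\leq\beta$, Lemma~\ref{lem:ladder} gives the required $y$, with $C_0=102400L$.
\end{proof}

\begin{proposition}\label{prop:no_chatter}
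If $H$ has no self-sustaining branching, there is $a_*>0$ such that no path $z$ on $[0,\tau)$ with $\tau\leq a_*$ and $\sup\|z\|\leq a_*$ chatters.
\end{proposition}

\begin{proof}
Otherwise there are chattering paths $z_k$ on $[0,\tau_k)$ with $\tau_k\to0$ and $\sup\|z_k\|\to0$. Put $\beta_k=\osc z_k$, and choose $s_k\in(0,\tau_k)$ with $\diam z_k([s_k,\tau_k))\leq2\beta_k$. Let $\gamma=1/(2000L)$. Passing to a subsequence, we may assume
\[
\tau_{k+1}<s_k,\qquad|z_k|_{\tau_{k+1}}\leq\gamma\beta_k,\qquad\sup\|z_{k+1}\|\leq\gamma\beta_k/k .
\]
In particular, $\beta_{k+1}\leq2\gamma\beta_k/k$.

We first give these paths a common past. Define, on $[0,\tau_k)$,
\[
u_k=z_k-z_k^{\tau_{k+1}},\qquad w_k=u_k+\sum_{j>k}u_j^{s_j}.
\]
Then $w_k=w_{k+1}^{s_{k+1}}$ on $[0,\tau_{k+1}]$. The difference $w_k-z_k$ is bounded by $5\gamma\beta_k$ and is constant after $\tau_{k+1}$. Hence $\osc w_k=\beta_k$, $\diam w_k([s_k,\tau_k))\leq2\beta_k$, and
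\[
\osc Hw_k\geq\beta_k/9-10L\gamma\beta_k\geq\beta_k/10 .
\]

Apply Lemma~\ref{lem:chatter_ladder} to $w_k$ and $s_k$ with $\delta=\beta_{k+1}$. This gives pairs $(x_k,y_k)$ on $[0,t_k]$, where $s_k<t_k<\tau_k$. On $[0,t_{k+1}]$, both $x_k$ and $y_k$ equal $w_{k+1}^{s_{k+1}}$, which is within $3\beta_{k+1}$ of $x_{k+1}$ and of $y_{k+1}$. So Lemma~\ref{lem:gluing} applies with $b_k=\beta_k/C_0$ and $C=3C_0$, a contradiction.
\end{proof}

\subsection{Determinism implies local totality}

\begin{lemma}\label{lem:approximate}
Suppose no restart of $H$ has a self-sustaining branching, and let $\delta>0$. There is a path $x$ with $\|Hx-x\|\leq2\delta$ throughout its domain, such that either $x$ is defined on $[0,T]$, or $x$ is defined on some $[0,\tau)$ and is unbounded or chatters.
\end{lemma}

\begin{proof}
Write $\rho=Hx-x$. Starting at time $0$, we build $x$ by alternating rests and corrections, and we stop if $T$ is reached. A \emph{rest} begins with $\|\rho\|\leq\delta/2$ and holds $x$ constant until $\|\rho\|$ first equals $\delta$.

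A \emph{correction} begins at a time $s$ with $\|\rho(s)\|=\delta$. Consider the extensions of $x$ to intervals $[0,s']$, with $s\leq s'\leq T$, that satisfy
\[
\sup_{[s,s']}\|\rho\|\leq2\delta,\qquad\|\rho(s')\|+\tfrac12\Var_{[s,s']}x\leq\delta ,
\]
where $\Var$ is total variation. The union of a chain of such extensions has variation at most $2\delta$ after time $s$. It therefore extends continuously to its right endpoint, and both inequalities pass to the limit. By Zorn's lemma there is a maximal extension, which we take as the correction.

We claim that it ends with $s'=T$ or $\|\rho(s')\|\leq\delta/2$. If not, apply Lemma~\ref{lem:quiet} to the restart at $s'$, with $\eta=1/2$ and $a_0=\delta/2$, to get $a$ and $t$. During $[s',s'+t]$, move $x$ linearly by the vector $a\rho(s')/\|\rho(s')\|$. Meanwhile $Hx$ stays within $a/2$ of $(Hx)(s')$. So $\|\rho\|\leq\delta+a/2$ throughout the move. At its end, $\|\rho\|$ has dropped by at least $a/2$ and the variation has grown by $a$. This contradicts maximality.

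If $T$ is not reached after finitely many phases, they accumulate at some $\tau\leq T$. Suppose $x$ is bounded. During each rest $Hx$ moves by at least $\delta/2$, so $\osc Hx\geq\delta/2$. Hence $0<\osc x\leq\osc Hx+4\delta\leq9\osc Hx$.
\end{proof}

\begin{theorem}\label{thm:existence}
Suppose no restart of $H$ has a self-sustaining branching. Then $x=Hx$ has a solution on $[0,t]$ for some $t>0$.
\end{theorem}

\begin{proof}
Let $a$ and $t$ be as in Lemma~\ref{lem:quiet} with $\eta=1/2$. Then
\begin{equation}\label{eq:apriori}
\text{a path with $\|Hx-x\|<a/2$ satisfies $\|x\|<a$ up to time $t$.}
\end{equation}
Indeed, at the first time with $\|x\|=a$ we would have $\|Hx\|\leq a/2$.

Choose such a pair $(a,t_0)$ with $a,t_0\leq a_*$, where $a_*$ is given by Proposition~\ref{prop:no_chatter}. Apply Lemma~\ref{lem:approximate} on the horizon $t_0$ with $2\delta<a/2$. By \eqref{eq:apriori}, the resulting path is bounded by $a_*$. So it does not chatter, and it is defined on $[0,t_0]$. Thus the sets
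\[
\Sigma_\delta=\{x\in X_{t_0}(V):|Hx-x|_{t_0}\leq\delta\}
\]
are nonempty for all $\delta>0$. Let $\Delta_\delta(t)$ be the diameter of $\Sigma_\delta$ for $|\cdot|_t$, and put $D(t)=\inf_\delta\Delta_\delta(t)$. This function is nondecreasing. By \eqref{eq:apriori}, which holds for arbitrarily small $a$, it is finite and tends to $0$ with $t$.

Suppose $D(t)>0$ for all $t>0$. Choose $t_1>t_2>\cdots$ tending to $0$ so that $b_k=D(t_k)/2$ satisfies $b_{k+1}/b_k\to0$. Choose a decreasing sequence $\delta_k\leq b_{k+1}/4$ with $\Delta_{\delta_k}(t_{k+1})\leq3b_{k+1}$. Then choose $x_k,y_k\in\Sigma_{\delta_k}$ with $d_k(t_k)\geq3b_k/2$. Since $|d_k-e_k|\leq2\delta_k$, conditions (1) and (2) of Lemma~\ref{lem:gluing} hold. Condition (3) holds with $C=3$, because $\Sigma_{\delta_{k+1}}\subseteq\Sigma_{\delta_k}$. This is a contradiction.

So $D(t)=0$ for some $t>0$. Any sequence $x_j\in\Sigma_{1/j}$ is then Cauchy on $[0,t]$, and its limit is a solution.
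\end{proof}

\begin{corollary}\label{cor:det_implies_total}
If all networks over a library are deterministic, then they are all locally total.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:reduction} and~\ref{lem:selfsustaining}, no joint response $F$ has a self-sustaining branching. For any operator $G$, a self-sustaining branching of a restart $G_{Fx}F_x$ of $GF$ would also be one for the joint response $F_x$. So Theorem~\ref{thm:existence} applies to $H=GF$, and Lemma~\ref{lem:reduction} finishes the proof.
\end{proof}

\begin{remark}
It matters that determinism is assumed for all adapters. The single loop $x(t)=x(t)+t$ has at most one solution, and it has none on any interval of positive length.
\end{remark}

\subsection{The criterion for safety}

A local solution can end by growing without bound or by oscillating. To measure growth we use gains at large amplitudes.

\begin{definition}
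An \emph{escape} for an operator $F$ is an unbounded path $x$ on $[0,\tau)$, where $\tau\leq T$. For $n\geq1$, let $t_n$ be the last time with $|x|_{t_n}\leq2^n$. The \emph{gains} of the escape are $\hat g_n=2^{-n}|Fx|_{t_n}$.
\end{definition}

\begin{theorem}\label{thm:criterion}
In a class of operators closed under restart, every member is safe if and only if every member $F$ satisfies the following conditions.
\begin{itemize}
\item[(B)] Every branching has $\liminf m_k=0$.
\item[(E)] Every escape has $\liminf\hat g_n=0$.
\item[(Z)] For every bounded path $x$ on $[0,\tau)$, with $\tau\leq T$, the output $Fx$ has a limit at $\tau$.
\end{itemize}
In particular, a Lipschitz machine forms a well-posed loop with every Lipschitz machine if and only if its responses satisfy \textup{(B)}, \textup{(E)} and \textup{(Z)}. A library is safe if and only if its joint responses do.
\end{theorem}

\begin{proof}
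Assume the conditions, and consider a loop $(F,G)$, where $G$ has constant $C$. By Theorem~\ref{thm:density} and Lemma~\ref{lem:selfsustaining}, solutions are unique. So they combine into a maximal solution $x$, defined on $[0,\tau]$ or on $[0,\tau)$.

Suppose the domain is $[0,\tau)$. If $x$ is unbounded, then $2^n\leq|G0|_T+C|Fx|_{t_n}$ for all $n$, contrary to (E). If $x$ is bounded, then $Fx$ extends continuously to $\tau$ by (Z), and so does $x=GFx$. The extension is a solution, contrary to maximality. So the domain is $[0,\tau]$. If $\tau<T$, then Theorem~\ref{thm:existence}, applied to the restart of $GF$ after $x$, extends the solution. Hence $\tau=T$.

Conversely, suppose $F$ is safe. Then (B) holds by Theorem~\ref{thm:density} and Lemma~\ref{lem:selfsustaining}. If (E) or (Z) fails, there is a path $x$ on $[0,\tau)$ such that $y=Fx$ has no limit at $\tau$ and
\[
|x|_t\leq C(1+|y|_t)\qquad(t<\tau)
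\]
for some $C$. For (E), this follows from $|x|_t\leq2^{n+1}$ and $|y|_t\geq2^n\hat g_n$ on $[t_n,t_{n+1}]$.

There is $\kappa>0$ such that each $z\in X_T(W)$ satisfies $|z-y|_t\geq\kappa(1+|y|_t)$ for $t$ close to $\tau$. We can take $\kappa=1/2$ if $y$ is unbounded, and $\kappa=\osc y/(3+3\sup\|y\|)$ otherwise. Define
\[
(Gz)(t)=x(t)\Big(1-\frac{|z-y|_t}{\kappa(1+|y|_t)}\Big)_+\quad(t<\tau),\qquad(Gz)(t)=0\quad(t\geq\tau).
\]
Each $Gz$ vanishes near $\tau$, so $G$ is an operator, with constant $C/\kappa$. We have $Gy=x$. By uniqueness, the solution of $(F,G)$ on $[0,\tau]$ extends $x$. Then $Fx$ has a limit at $\tau$, a contradiction.

The statements about machines follow from Lemma~\ref{lem:reduction}.
\end{proof}

\section{Algebras of well-posed machines}\label{ch:algebras}

Conditions (B) and (E) are not preserved by products, since two sequences with lower limit zero need not be small at the same places. A safe library must therefore agree on where its gains are small. We record this agreement with filters.

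\subsection{Invariant filters}\label{sec:filters}

Let $\NN=\{1,2,\dots\}$. A proper filter on $\NN$ is \emph{invariant} if it contains the cofinite sets and, with each set $A$, all translates $(A+j)\cap\NN$ for $j\in\ZZ$. A set is \emph{thick} if it contains arbitrarily long intervals. Members of an invariant filter are thick. Conversely, finitely many translates of a thick set have infinite intersection. So by Zorn's lemma, a family of sets whose finite intersections are thick lies in a maximal invariant filter. These maximal filters correspond to the minimal left ideals of $\beta\NN$.

Call a sequence $c_k\geq0$ \emph{tame} if $c_{k-1}\leq2c_k$ for all $k\geq2$. The sequences $m_k$ and $\hat g_n$ are tame.

\begin{lemma}\label{lem:filters}
\leavevmode
\begin{enumerate}
\item If every finite sum from a family of tame sequences has lower limit $0$, then all its members tend to $0$ along one maximal invariant filter.
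\item If $\fF$ is maximal invariant and $c$ is tame, then either $c\to0$ along $\fF$, or $c$ is bounded away from $0$ on some $A\in\fF$.
\item A tame sequence $c$ tends to $0$ along every maximal invariant filter if and only if, for each $\eta>0$, the set $\{k:c_k<\eta\}$ is infinite with bounded gaps.
\item Distinct maximal invariant filters contain disjoint sets. There are $2^{2^{\aleph_0}}$ such filters.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c$ is tame, $k>r$ and $c_k<2^{-r}\eta$, then $c<\eta$ on $[k-r,k]$. So in (1) the sets $\{c<\eta\}$ have thick finite intersections, which proves (1).

Suppose the second alternative of (2) fails. Given $A\in\fF$, $\eta$ and $r$, there is $k\in\bigcap_{j=0}^r(A+j)$ with $c_k<2^{-r}\eta$. Hence $A\cap\{c<\eta\}$ is thick. By maximality, $\{c<\eta\}\in\fF$.

For (3), an infinite set with bounded gaps meets every thick set, so (2) gives one direction. If $\{c<\eta\}$ is not such a set, its complement is thick and lies in a maximal invariant filter.

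For (4), two invariant filters without disjoint members generate an invariant filter. Each free ultrafilter $\mathcal U$ on $\NN$ gives a maximal invariant filter containing the sets $\bigcup_{j\in U}[4^j,2\cdot4^j]$ for $U\in\mathcal U$. Distinct ultrafilters give distinct filters, and there are $2^{2^{\aleph_0}}$ free ultrafilters.
\end{proof}

\subsection{Maximal safe libraries}

\begin{definition}
Let $\fF$ and $\fG$ be maximal invariant filters. An operator has \emph{type $(\fF,\fG)$} if it satisfies (Z), every branching has $m_k\to0$ along $\fF$, and every escape has $\hat g_n\to0$ along $\fG$. The library $\M(\fF,\fG)$ consists of the Lipschitz machines all of whose responses have this type.
\end{definition}

\begin{lemma}\label{lem:products}
For a branching or an escape of a finite product of operators,
\begin{equation}\label{eq:products}
m_k\leq\sum_jm^j_k+o(1),\qquad\hat g_n\leq\sum_j\hat g^j_n+o(1),
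\end{equation}
where $j$ runs over the components that are themselves branchings or escapes. Hence operators of type $(\fF,\fG)$ are closed under finite products.
\end{lemma}

\begin{proof}
The norm of a component is at most that of the whole path, so $t_n\leq t_n^j$. Thus component $j$ contributes at most $g_n^j$, or $\hat g^j_n$, to the gain of the product. A component that is not a branching contributes $0$ for large $n$, and a bounded component of an escape contributes $O(2^{-n})$. Condition (Z) is checked componentwise.
\end{proof}

To prove maximality we need machines that transmit signals only at prescribed amplitudes.

\begin{lemma}\label{lem:tests}
Let $A\subseteq\NN$.
\begin{enumerate}
\item Let $d$ be the input distance of a branching on $[0,T]$. There is an operator $Q_A$ on $X_T(\RR)$ for which the branching $(d,0)$ has $m_k\geq1/4$ for all large $k\notin A$. Its history machine lies in $\M(\fF,\fG)$ whenever $A\in\fF$.
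\item Let $x$ be an escape on $[0,\tau)$. There is an operator $R_A$ on $X_\tau(\RR)$ for which the escape $t\mapsto|x|_t$ has $\hat g_n\geq1/4$ for all large $n\notin A$. Its history machine lies in $\M(\fF,\fG)$ whenever $A\in\fG$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{bump} on an open interval we mean a continuous function with values in $[0,1]$ that vanishes outside the interval and attains the value $1$.

(1) Let $t_n$ be the times of the branching. Let $J$ be the set of integers $j\in\bigcup_{k\notin A}(2^{k-1},2^k]$ with $2^{-j}<d(T)$. Choose bumps $\varphi_j$ on $(t_{j+1},t_j)$, and put
\[
Q_Au=\sum_{j\in J}\min\big(|u(t_{j+1})|,2^{-j}\big)\,\varphi_j .
\]
The series converges uniformly and defines an operator with constant $1$. The branching $(d,0)$ has $g_j\geq1/2$ for $j\in J$, which gives the lower bound on $m_k$.

Uniform convergence gives (Z) for all restarts. Outputs are bounded, so $\hat g_n\to0$ for all escapes. A restart at a positive time ignores its input until the next sampling time, so its branchings have $g_n=0$ for large $n$.

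It remains to consider a branching of $Q_A$ itself. Let $c_j\leq2^{-j}$ be the absolute difference of the two coefficients of $\varphi_j$. While the input distance is at most $2^{-n}$, only terms with $c_j\leq2^{-n}$ have appeared. Hence
\[
\sum_{n=1}^Ng_n\leq\sum_{j\in J}\ \sum_{\substack{1\leq n\leq N\\2^nc_j\leq1}}2^nc_j\leq\sum_{j\in J}\min(2,2^{N+1-j})\leq2\,\big|J\cap[1,N]\big|+2 .
\]
If $[k-r,k]\subseteq A$, this gives $m_k\leq2^{1-r}+2^{1-k}$. So $m_k\to0$ along every invariant filter containing $A$.

(2) Let $t_n$ be the times of the escape. Choose bumps $\varphi_j$ on $(t_{j-1},t_j)$, and put
\[
R_Au=\sum_{j\notin A,\ j\geq2}\min\big((|u(t_{j-1})|-2^{j-2})_+,\,2^{j-2}\big)\,\varphi_j .
\]
The sum is finite when $u$ is bounded. So $R_A$ is an operator with constant $1$, and its restarts satisfy (Z). For $u(t)=|x|_t$ the coefficient of $\varphi_j$ is $2^{j-2}$, which gives the lower bound on $\hat g_n$. Every restart ignores its input for a short time, so its branchings have $m_k\to0$.

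Consider an escape of a restart. For large $n$, the whole input is bounded by $2^{n+1}$ while the escape is bounded by $2^n$. During that time only terms with $j\leq n+2$ appear. If $[n-r,n+2]\subseteq A$, then $\hat g_n\leq2^{-r}$. So $\hat g_n\to0$ along every invariant filter containing $A$.
\end{proof}

\begin{definition}
A library is \emph{safe for all clocks} if it remains safe after adding the history machines of all retimings of responses of its members.
\end{definition}

\begin{theorem}\label{thm:classification}
Each $\M(\fF,\fG)$ is a maximal safe library, and distinct pairs $(\fF,\fG)$ give distinct libraries. A library is safe for all clocks if and only if it is contained in some $\M(\fF,\fG)$.
\end{theorem}

\begin{proof}
The library $\M=\M(\fF,\fG)$ is safe by Lemma~\ref{lem:products} and Theorem~\ref{thm:criterion}. The type of an operator is preserved by retiming, and by holding the output constant beyond the horizon. So the added history machines lie in $\M$, and every sublibrary of $\M$ is safe for all clocks.

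\emph{Maximality.} Let $P\notin\M$, and let $F$ be a response of $P$ that does not have type $(\fF,\fG)$. If (Z) fails, then $P$ lies in no safe library.

Suppose a branching $(x,y)$ of $F$ does not have $m_k\to0$ along $\fF$. By Lemma~\ref{lem:filters}(2), $m_k\geq\eta>0$ on some $A\in\fF$. The branching $((x,d),(y,0))$ of $F\times Q_A$ has input distance $d$, and its gains are the maxima of those of its two components. Its mean gains are therefore at least $\min(\eta,1/4)$ for all large $k$. So $\M\cup\{P\}$ violates (B).

If instead the failure comes from an escape $x$, then $\hat g_n\geq\eta$ on some $A\in\fG$. In the same way, the escape $t\mapsto(x(t),|x|_t)$ of $F\times R_A$ violates (E).

\emph{Distinctness.} If $\fF\neq\fF'$, choose $A\in\fF$ whose complement lies in $\fF'$. The history machine of $Q_A$ lies in $\M(\fF,\fG)$ and not in $\M(\fF',\fG')$. If $\fG\neq\fG'$, use $R_A$.

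\emph{Completeness.} Let $\K$ be safe for all clocks. Its responses satisfy (Z). Take finitely many branchings of responses of its members. Retime each to the horizon $1$ so that $t^j_n=2^{-n}$ for all large $n$; this does not change its gains. The product branching has $g_n=\max_jg_n^j$ for large $n$, and it satisfies (B). Hence $\liminf_k\sum_jm^j_k=0$. By Lemma~\ref{lem:filters}(1), the mean gains of all branchings tend to $0$ along one maximal invariant filter $\fF$.

For escapes, restrict each response to the horizon at which the escape ends, and retime so that $t^j_n=1-2^{-n}$. The same argument, using (E), gives $\fG$.
\end{proof}

\begin{example}
Let $A$ and its complement both be thick, and take $d(t)=t$ on $[0,1]$. The history machines of $Q_A$ and $Q_{\NN\setminus A}$ each form a safe library, although their instantaneous gains do not vanish. Their product violates (B), so some network containing both is not deterministic. Thus there is no largest safe library.

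Likewise, for a fixed escape, the history machines of $R_A$ and $R_{\NN\setminus A}$ are safe separately. All networks built from the two are deterministic, but some are not total. So the word ``locally'' cannot be removed from Corollary~\ref{cor:det_implies_total}.
\end{example}

Some machines require no choice of filters.

\begin{theorem}\label{thm:core}
For a Lipschitz machine $P$, the following are equivalent:
\begin{enumerate}
\item $\K\cup\{P\}$ is safe for every safe library $\K$;
\item $P$ lies in every $\M(\fF,\fG)$;
\item the responses of $P$ satisfy \textup{(Z)}, and for all their branchings and escapes and all $\eta>0$, the sets $\{k:m_k<\eta\}$ and $\{n:\hat g_n<\eta\}$ are infinite with bounded gaps.
\end{enumerate}
All machines with these properties can be added to a safe library at once.
\end{theorem}

\begin{proof}
Maximality gives (1)$\Rightarrow$(2), and Lemma~\ref{lem:filters}(3) gives (2)$\Leftrightarrow$(3). Now add all machines satisfying (2) to a safe library $\K$. A joint response has the form $F'\times F''$, where $F'$ has every type and $F''$ is a joint response of $\K$. It satisfies (Z).

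Consider a branching of $F'\times F''$. If its second component is a branching, then the mean gains of that component tend to $0$ along some maximal invariant filter $\fF$, by (B) and Lemma~\ref{lem:filters}(1). Otherwise let $\fF$ be arbitrary. By \eqref{eq:products}, $m_k\to0$ along $\fF$, so (B) holds. The proof of (E) is the same.
\end{proof}

We call the class described by this theorem the \emph{core}.

\subsection{The largest algebra of uniform machines}

Safety does not require the output of a network to be a Lipschitz function of its input. We now add this requirement. Fix $\epsilon>0$.

\begin{definition}
An $\epsilon$-uniform machine is \emph{attenuating} if for every $\eta>0$ there is $N(\eta)$ such that, for every response and every pair of paths, at most $N(\eta)$ integers $n\in\ZZ$ have $g_n\geq\eta$.
\end{definition}

\begin{theorem}\label{thm:largest}
The attenuating machines form the largest class of $\epsilon$-uniform machines that is closed under wiring diagrams and $\epsilon$-uniform adapters. They lie in the core.
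\end{theorem}

\begin{proof}
\emph{Closure.} The gains of a product satisfy $g_n\leq\max_jg^j_n$, so a product of attenuating machines is attenuating. Let $F$ be one of its responses. Suppose a pair satisfies $d\leq\delta+Ce$ on $[0,t]$. Every $n$ with $2\delta\leq2^{-n}\leq d(t)$ then has $g_n\geq1/(2C)$. Therefore
\begin{equation}\label{eq:gronwall}
d(t)\leq C'\delta,\qquad\text{where } C'=2^{N(1/(2C))+2}.
\end{equation}

Let $G$ be any operator with constant $C$. For $0\leq\lambda\leq1$, put $\Phi_\lambda=\mathrm{id}-\lambda GF$. By \eqref{eq:gronwall}, $|x-y|_t\leq C'|\Phi_\lambda x-\Phi_\lambda y|_t$. If $\Phi_\lambda$ is bijective and $|\mu-\lambda|<1/(C'CL)$, then $\Phi_\mu$ is bijective by the contraction principle. Starting from $\Phi_0=\mathrm{id}$, we find that $\Phi_1$ is bijective. So $F$ is safe.

A network with $\epsilon$-uniform adapters is governed by an equation $x=G(Fx,a)$, where the constant of $G$ does not depend on the state. By \eqref{eq:gronwall}, the solutions $x,y$ for two inputs $a,a'$ satisfy $|x-y|_t\leq2^c|a-a'|_t$ for a fixed integer $c$. So the network is $\epsilon$-uniform. Its $n$th gain for $(a,a')$ is at most $2^c$ times the $(n-c)$th gain of $F$ for $(x,y)$. Hence it is attenuating.

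\emph{Maximality.} Let $P$ belong to a class with the stated closure properties. Let $L$ be its constant, and fix $\eta\in(0,1]$. Choose $M=2^q\geq16L/\eta$, and put $C=16M/\eta$. As an adapter, take the disjoint union of the history machines of $(z,f)\mapsto Gz+f$, over all operators $G$ with horizon $\epsilon$ and constant $C$, and all initial values. This adapter is $\epsilon$-uniform. Feed the output of $P$ back to $z$, keep $f$ as the outer input, and expose the output of $P$. The network is $\epsilon$-uniform, with some constant $K$.

Consider a response $F$ of $P$ and a pair of paths; by stopping the paths we may take the horizon to be $\epsilon$. At most $1+\log_2(L/\eta)$ integers satisfy both $g_n\geq\eta$ and $2^{-n}\geq d(\epsilon)$. Suppose that more than $qN$ other integers have $g_n\geq\eta$. Apply Lemma~\ref{lem:cube} to every $q$th one, with $r_0$ sufficiently small, and then apply Lemma~\ref{lem:ladder}. We get a new pair $(x,y)$ with
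\[
d\leq4r_0M^{-N}+Ce,\qquad e(\epsilon)\geq\eta r_0/4 .
\]
Define
\[
(Gz)(t)=x(t)+\big(y(t)-x(t)\big)\min\big(1,\,C|z-Fx|_t/d(t)\big),
\]
with the second term read as $0$ where $d(t)=0$. This operator has constant $C$, and $GFx=x$. The path $f=y-GFy$ satisfies $\|f\|\leq(d-Ce)_+\leq4r_0M^{-N}$. The network sends the inputs $0$ and $f$ to $Fx$ and $Fy$. Therefore $\eta r_0/4\leq4Kr_0M^{-N}$, which bounds $N$ independently of $F$ and the pair. So $P$ is attenuating.

\emph{The core.} Responses of an attenuating machine are safe, so they satisfy (Z). Their branchings have $g_n\to0$. For an escape $x$, the bounds $N(\eta)$ apply to $(x^t,0)$ for all $t<\tau$, which gives $\hat g_n\to0$. So condition (3) of Theorem~\ref{thm:core} holds.
\end{proof}

\subsection{Differential equations and systems of mixed type}

We finish by returning to the systems that motivated the question.

\begin{proposition}
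The machines of Example~\ref{ex:systems} are attenuating. Hence they can be wired to one another, and to the members of any safe library, without delays.
\end{proposition}

\begin{proof}
Given $\eta$, divide $[0,\epsilon]$ into finitely many intervals of a length $\ell$ with $\omega(\ell)\leq\eta/4$. Let $[s,s+\ell]$ be one of them, and let $(x,y)$ be a pair. The path $y'=y-(y-x)^s$ agrees with $x$ up to time $s$ and is within $d(s)$ of $y$. Comparing $x$ and $y'$ through the restart at $s$ gives
\[
e(t)\leq Ld(s)+\eta d(t)/2\qquad(s\leq t\leq s+\ell).
\]
If $t_n\in[s,s+\ell]$ and $g_n\geq\eta$, it follows that $d(s)\leq2^{-n}\leq2Ld(s)/\eta$. The number of such $n$ is bounded in terms of $L$ and $\eta$. The last statement follows from Theorems~\ref{thm:largest} and~\ref{thm:core}.
\end{proof}

Ports of arbitrary type can be added, provided that the outputs on them are inertial. Call a well-posed machine
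\[
A\times\Cts(V)\longleftarrow S\longrightarrow B\times\Cts(W)
\]
a \emph{mixed machine of type $(\fF,\fG)$} if the following holds for some $\epsilon>0$. The output in $B$ is $\epsilon$-inertial. For each state and each compatible $a\in A(T)$ with $0<T\leq\epsilon$, the resulting partial response $X_T(V)\to X_T(W)$ is an operator of type $(\fF,\fG)$. No regularity in $a$ is required.

\begin{proposition}\label{prop:hybrid}
Wire finitely many mixed machines of type $(\fF,\fG)$ so that the ports in $A$ are fed from ports in $B$ or from outside, and the ports in $\Cts(V)$ from ports in $\Cts(W)$ or from outside. The composite is well posed.
\end{proposition}

\begin{proof}
Fix a state of the composite and an outer input of length at most the least $\epsilon$. By inertia, the signals on all ports in $B$ are determined, and hence so are those on all ports in $A$. Evolutions then correspond to solutions of a loop $(F,G)$, where $F$ is a product of partial responses and $G$ is given by the wiring. Such products are closed under restart, and they have type $(\fF,\fG)$ by Lemma~\ref{lem:products}. So Theorem~\ref{thm:criterion} applies.
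\end{proof}

For $V=W=0$ this recovers the fact, proved in \cite[Prop.~4.3.2]{SSV}, that composites of well-posed inertial machines are well posed. In general it allows the Moore machines of that paper to be connected, through inertial sensors, to differential equations that are coupled to one another without delay.

\end{document}
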